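\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GT}{\mathbb{S}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Luk}{\mathbf{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\JJ}{\mathcal{J}_\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\title[A short proof of the LLN at high temperature]{A short proof of the Law of Large Numbers for discrete $N$-particle systems at high temperature}
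\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuenca and Dołęga characterized the Law of Large Numbers for discrete $N$-particle systems in the regime $N\theta\to\gamma$ by the Taylor coefficients of the Jack generating function, and expressed the limiting moments as sums over Łukasiewicz paths. We give a short proof of their theorem in its full generality. It rests on one estimate: at high temperature, every product $g(x_1-1)\cdots g(x_N-1)$ with $g(0)=1$ is an approximate eigenfunction of the normalized power sums of Cherednik operators. The path formula is the eigenvalue, and both directions of the criterion follow by linear algebra in a space of fixed dimension. Neither the Hecke relations nor an expansion of operator products into words is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

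Consider $N$ particles on the real line that repel each other logarithmically with strength $\beta=2\theta$. For large $N$, their global behavior is described by free probability when $\theta>0$ is fixed, and by classical probability when $\theta=0$. The crossover takes place in the \emph{high temperature regime}
\begin{equation}\label{eq:regime}
N\to\infty,\qquad N\theta\to\gamma\in(0,\infty);
\end{equation}
see \cite{ABG12} for the Gaussian ensemble. In this regime, the Law of Large Numbers (LLN) can be read off from a Fourier-type transform of the system. This was shown by Benaych-Georges, Cuenca and Gorin \cite{BCG22} for continuous systems, and by Cuenca and Dołęga \cite{CD25a} for discrete ones.

The proof in \cite{CD25a} combines the machinery of the continuous case with a further analysis, which is needed because the relevant operators, those of Cherednik, are not permuted by the symmetric group. In this paper, we derive the complete discrete theorem from one elementary estimate and one argument of linear algebra. The theorem is due to Cuenca and Dołęga; our contribution is the proof.

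\subsection{Main results}

Let $\PP_N$ be a finite signed measure of total mass $1$ on the integer tuples $\la_1\ge\dots\ge\la_N$. The particles sit at the points $\LL_i=\la_i-(i-1)\theta$, and $\mu_N=\frac1N\sum_i\delta_{\LL_i}$ is their empirical measure. The \emph{Jack generating function} $G_N(x_1,\dots,x_N)$ is the $\PP_N$-average of the Jack polynomials $P_\la$, each normalized to equal $1$ at the point $1^N=(1,\dots,1)$.

\begin{theorem}[\cite{CD25a}; Theorem~\ref{thm:main} in the text]\label{thm:intro1}
Suppose that the measures $\PP_N$ have small tails (Definition~\ref{def:tails}). Let $(\kappa_n)_{n\ge1}$ and $(m_n)_{n\ge1}$ be real sequences that correspond to each other under the bijection \eqref{eq:transform}, which is a sum over Łukasiewicz paths. In the regime \eqref{eq:regime}, the following are equivalent.
\begin{enumerate}
\item Each Taylor coefficient of $\ln G_N$ at $1^N$ tends to the corresponding coefficient of $\sum_i\sum_{n\ge1}\kappa_n(x_i-1)^n/n$.
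\item For all $s,k_1,\dots,k_s\ge1$, the expectation of $\prod_{j=1}^s\int x^{k_j}\mu_N(dx)$ tends to $\prod_{j=1}^s m_{k_j}$.
\end{enumerate}
If these conditions hold, the $\PP_N$ are probability measures, and $\sup_n|\kappa_n|^{1/n}<\infty$, then $\mu_N$ converges weakly, in probability, to the unique probability measure with moments $m_1,m_2,\dots$.
\end{theorem}

The asymptotic analysis is confined to the next statement, in which no measure appears. Here $\xi_1,\dots,\xi_N$ are the Cherednik operators \eqref{eq:cherednik}.

\begin{theorem}[Theorem~\ref{thm:eigen} in the text]\label{thm:intro2}
With $(\kappa_n)$ and $(m_n)$ related as above, let $\Psi_N=\prod_{i=1}^N\exp\big(\sum_{n\ge1}\kappa_n(x_i-1)^n/n\big)$, a formal power series at $1^N$. Then
\[
\frac1N\sum_{i=1}^N\xi_i^\ell\,\Psi_N=m_\ell\Psi_N+O\Big(\frac1N+|N\theta-\gamma|\Big),\qquad \ell\ge1,
\]
uniformly over all Taylor coefficients of any bounded degree.
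\end{theorem}

\subsection{Previous related works}

The scheme of computing moments by applying suitable operators to a generating function goes back, in this context, to Bufetov and Gorin \cite{BG15,BG19}, who treated $\theta=1$. Huang \cite{Hua21} treated every fixed $\theta$. At high temperature, the scheme was carried out with Dunkl operators in \cite{BCG22}. Yao \cite{Yao25} extended that work to other root systems and to complex parameters, by finding the leading terms of the Dunkl pairing between products of power sums. Xu \cite{Xu26} characterized the Central Limit Theorem for continuous systems, using Dunkl operators and a topological expansion. For discrete systems, the sequel \cite{CD25b} takes Theorem~\ref{thm:intro1} as its starting point and turns the path formula into a functional equation. We know of no proof of Theorem~\ref{thm:intro1} other than the original one.

Several ideas below are borrowed, and all of these are proved again here. From \cite{CD25a} we take the extraction of moments by Cherednik operators, the case $t=0$ of the operator $T_t$ in \eqref{eq:T} with its path expansion, the integral form \eqref{eq:integral} of the path weights, and the verification of Carleman's condition. From \cite{BCG22} we take the replacement of divided differences by a lowering operator, and the plan of obtaining the converse implication from a linear system.

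\subsection{Methodology}

Three observations shorten the proof.

First, we measure a power series by its largest coefficient of degree at most $d$. For these seminorms the Cherednik operators are bounded uniformly in $N$, so a small error stays small. It is therefore enough to understand a single application of a single operator.

Second, $\xi_i$ acts on series of the form $h(x_i-1)\Psi_N$, up to a small error, through an operator $T_{i/N}$ on the one-variable series $h$. The lack of symmetry survives only as a rank-one term proportional to $i/N$. Averaging over $i$ produces the path formula directly, including the special weight of the horizontal steps at height $0$.

Third, we work with $G_N$ rather than its logarithm. The mixed moments are then linear in the Taylor coefficients, and Theorem~\ref{thm:intro2} identifies the limit of this linear map on a spanning set. The limit is onto, hence invertible, which gives both implications at once.

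The only outside inputs are two classical properties of Jack polynomials, recalled in Section~\ref{sec:jack}, and textbook facts on the moment problem.

\section{Jack polynomials and Jack generating functions}\label{sec:jack}

\subsection{Signatures and Jack Laurent polynomials}

Fix $N\ge1$ and $\theta>0$, and let $\GT(N)=\{\la\in\Z^N:\la_1\ge\dots\ge\la_N\}$ be the set of \emph{$N$-signatures}. For $\la\in\GT(N)$, put
\[
\LL_i=\la_i-(i-1)\theta,\qquad M_k(\la)=\frac1N\sum_{i=1}^N\LL_i^k .
\]
Thus $M_k(\la)$ is the $k$-th moment of the empirical measure $\mu_N$.

If $\la_N\ge0$, then $P_\la=P_\la(x_1,\dots,x_N;\theta)$ denotes the Jack polynomial of \cite[Ch.~VI.10]{Mac95} with parameter $\alpha=1/\theta$. In general, $P_\la=(x_1\cdots x_N)^{-L}P_{\la+(L,\dots,L)}$ for any integer $L\ge-\la_N$. The first property that we need is that $P_\la$ is a nonzero symmetric Laurent polynomial with \emph{nonnegative coefficients} \cite[Ch.~VI.10]{Mac95}, \cite{KS97}. We write $\Phi_\la=P_\la/P_\la(1^N)$.

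\subsection{Cherednik operators}

Let $s_{ij}$ exchange $x_i$ and $x_j$, let $\partial_i=\partial/\partial x_i$, and let $\nabla_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$. The Cherednik operators \cite{Che91} are
\begin{equation}\label{eq:cherednik}
\xi_i=x_i\partial_i+\theta\sum_{j\ne i}x_j\nabla_{ij}-\theta\sum_{j<i}s_{ij},\qquad i=1,\dots,N.
\end{equation}
They coincide with the operators used in \cite{CD25a}, as one sees by substituting $x_j\nabla_{ij}-s_{ij}=x_i\nabla_{ij}-1$ for $j<i$. Set $\QQ_k=\frac1N\sum_{i=1}^N\xi_i^k$. The second property that we need is the following.

\begin{theorem}[{\cite{Opd95}, \cite[Cor.~3.2]{KS97}}]\label{thm:jack}
For all $\la\in\GT(N)$ and $k\ge1$, we have $\QQ_k\Phi_\la=M_k(\la)\Phi_\la$.
\end{theorem}

The references treat $\la_N\ge0$. The general case follows because $\xi_i(e^{-L}f)=e^{-L}(\xi_i-L)f$ for $e=x_1\cdots x_N$.

\subsection{Jack generating functions}

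Throughout, $\PP_N$ is a finite signed measure on $\GT(N)$ of total mass $1$, and $\E_N[\phi]=\sum_\la\PP_N(\la)\phi(\la)$. The Jack generating function of $\PP_N$ is
\begin{equation}\label{eq:G}
G_N(x_1,\dots,x_N)=\sum_{\la\in\GT(N)}\PP_N(\la)\,\Phi_\la(x_1,\dots,x_N).
\end{equation}

\begin{definition}\label{def:tails}
The measure $\PP_N$ has \textbf{small tails} if there is $R>1$, which may depend on $N$, such that \eqref{eq:G} converges absolutely at every complex point with $R^{-1}<|x_i|<R$ for all $i$.
\end{definition}

Let $1<r<R$. On the set where $r^{-1}\le|x_i|\le r$ for all $i$, the modulus of a Laurent monomial is largest at one of the $2^N$ points $(r^{\pm1},\dots,r^{\pm1})$. Since the coefficients of $\Phi_\la$ are nonnegative, $|\Phi_\la|$ is bounded on this set by the sum of its values at those points. Small tails therefore imply
\begin{equation}\label{eq:normal}
\sum_{\la\in\GT(N)}|\PP_N(\la)|\sup_{r^{-1}\le|x_i|\le r}|\Phi_\la(x)|<\infty .
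\end{equation}
In particular, $G_N$ is symmetric and analytic near $1^N$, and $G_N(1^N)=1$. The same properties hold for $F_N=\ln G_N$, except that $F_N(1^N)=0$.

\section{Statement of the main theorem: the LLN criterion}\label{sec:statement}

From now on, $\theta=\theta_N>0$ is a sequence with $N\theta\to\gamma\in(0,\infty)$, and all limits are taken as $N\to\infty$. A statement about joint limits in $(N,\theta)$ follows by applying the theorem along every such sequence. The definitions in this section are those of \cite[Sec.~3]{CD25a}.

\begin{definition}\label{def:HT}
The sequence $\{\PP_N\}$ is \textbf{HT-appropriate} with cumulants $\vec\kappa=(\kappa_n)_{n\ge1}\in\R^\infty$ if
\[
\frac{\partial_1^nF_N(1^N)}{(n-1)!}\to\kappa_n\quad\text{for all }n\ge1,
\qquad\text{and}\qquad
\partial_{i_1}\cdots\partial_{i_r}F_N(1^N)\to0
\]
for all fixed indices $i_1,\dots,i_r$ that are not all equal.
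\end{definition}

\begin{definition}\label{def:LLN}
The sequence $\{\PP_N\}$ \textbf{satisfies the LLN} with moments $\vec m=(m_n)_{n\ge1}\in\R^\infty$ if $\E_N[M_{k_1}\cdots M_{k_s}]\to m_{k_1}\cdots m_{k_s}$ for all $s,k_1,\dots,k_s\ge1$.
\end{definition}

A \emph{Łukasiewicz path} of length $\ell$ is a sequence of nonnegative integer heights $n_0,\dots,n_\ell$ with $n_0=n_\ell=0$ and $n_k\ge n_{k-1}-1$ for all $k$. Note that $n_k\le\ell-k$. Let $\Luk(\ell)$ be the set of these paths. For a given path, let $H_j$ count the horizontal steps at height $j$, let $U_j$ count the steps that rise by $j$, and let $D_j$ count the steps from height $j$ to height $j-1$.

\begin{definition}\label{def:J}
The map $\JJ\colon\R^\infty\to\R^\infty$ sends $\vec\kappa$ to the sequence $\vec m$ given by
\begin{equation}\label{eq:transform}
m_\ell=\sum_{\Gamma\in\Luk(\ell)}\frac{\kappa_1^{H_0+1}-(\kappa_1-\gamma)^{H_0+1}}{\gamma\,(H_0+1)}\prod_{j\ge1}(\kappa_1+j)^{H_j}(\kappa_j+\kappa_{j+1})^{U_j}(j+\gamma)^{D_j}.
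\end{equation}
\end{definition}

The fraction equals $\int_0^1(\kappa_1-\gamma t)^{H_0}dt$. Hence $m_\ell=\int_0^1\sum_{\Gamma\in\Luk(\ell)}\wt_t(\Gamma)\,dt$, where
\begin{equation}\label{eq:integral}
\wt_t(\Gamma)=(\kappa_1-\gamma t)^{H_0}\prod_{j\ge1}(\kappa_1+j)^{H_j}(\kappa_j+\kappa_{j+1})^{U_j}(j+\gamma)^{D_j}.
\end{equation}

\begin{lemma}\label{lem:bijection}
The map $\JJ$ is a bijection.
\end{lemma}

\begin{proof}
We have $m_1=\kappa_1-\gamma/2$. For $\ell\ge2$, no step of a path in $\Luk(\ell)$ rises by more than $\ell-1$, and only the path $0,\ell-1,\ell-2,\dots,0$ has a step that rises by $\ell-1$. So $m_\ell$ is $(\gamma+1)\cdots(\gamma+\ell-1)\,\kappa_\ell$ plus a polynomial in $\kappa_1,\dots,\kappa_{\ell-1}$, and the $\kappa_\ell$ can be solved for one at a time.
\end{proof}

\begin{theorem}[The main theorem; {\cite[Thm.~3.6]{CD25a}}]\label{thm:main}
Let $\{\PP_N\}$ be finite signed measures on $\GT(N)$ of total mass $1$ with small tails. Let $\vec\kappa\in\R^\infty$ and $\vec m=\JJ(\vec\kappa)$. Then $\{\PP_N\}$ is HT-appropriate with cumulants $\vec\kappa$ if and only if it satisfies the LLN with moments $\vec m$.

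Suppose that these conditions hold and that the $\PP_N$ are probability measures. Then $M_k\to m_k$ in probability for every $k$. If also $|\kappa_n|\le C^n$ for some $C>0$ and all $n\ge1$, then exactly one probability measure $\mu^\gamma$ on $\R$ has the moments $m_1,m_2,\dots$, and $\mu_N\to\mu^\gamma$ weakly, in probability.
\end{theorem}

By Lemma~\ref{lem:bijection}, every real sequence $\vec m$ has the form $\JJ(\vec\kappa)$. So the theorem says that HT-appropriateness and the LLN are equivalent, and that their limits are always related by \eqref{eq:transform}.

\section{Proof of the LLN criterion}\label{sec:proof}

\subsection{Cherednik operators on Taylor series}

Put $y_i=x_i-1$, and identify a function analytic near $1^N$ with its Taylor series in $\R[[y_1,\dots,y_N]]$. Formula \eqref{eq:cherednik} makes sense on all formal series, since $x_i-x_j=y_i-y_j$ divides $(1-s_{ij})f$. We write $[y^\alpha]f$ for the coefficient of $y_1^{\alpha_1}\cdots y_N^{\alpha_N}$ in $f$, and $\ev f$ for the constant term. For $d\ge0$, define the seminorm
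\[
\|f\|_d=\max_{\alpha_1+\dots+\alpha_N\le d}\big|[y^\alpha]f\big|.
\]

\begin{lemma}\label{lem:bounds}
For all $N\ge 1$, $d\ge0$ and $f,f_1,\dots,f_N\in\R[[y_1,\dots,y_N]]$, we have:
\begin{enumerate}
\item[(a)] $\|ff_1\|_d\le2^d\,\|f\|_d\,\|f_1\|_d$;
\item[(b)] $\big\|\sum_{j=1}^N\big(f_j-f_j|_{y_j=0}\big)\big\|_d\le d\,\max_j\|f_j\|_d$;
\item[(c)] $\|x_j\nabla_{ij}f\|_d\le2(d+2)\|f\|_{d+1}$ and $\|\xi_if\|_d\le(2d+5)(1+N\theta)\|f\|_{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A monomial of degree at most $d$ has at most $2^d$ monomial divisors.

(b) The $j$-th summand consists of the terms of $f_j$ that contain $y_j$. A monomial of degree at most $d$ contains at most $d$ variables, so it occurs in at most $d$ summands.

(c) The operator $\nabla_{ij}$ commutes with the variables other than $y_i,y_j$. It sends $y_i^ay_j^b$ to plus or minus a sum of distinct monomials in $y_i,y_j$ of degree $a+b-1$. Thus $[y^\alpha]\nabla_{ij}f$ is a signed sum of at most $\alpha_i+\alpha_j+2$ coefficients of $f$, each of degree one more than $y^\alpha$. Multiplication by $x_j=1+y_j$ at most doubles $\|\cdot\|_d$, which gives the first bound. The second follows from \eqref{eq:cherednik}, because $\|x_i\partial_if\|_d\le2(d+1)\|f\|_{d+1}$ and $\|s_{ij}f\|_d=\|f\|_d$.
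\end{proof}

Let
\[
\eps_N=\frac1N+|N\theta-\gamma|,
\]
so that $\eps_N\to0$ and $\theta=O(\eps_N)$. For series that depend on $N$, and possibly on an index $i\le N$, we write $f=O(\eps_N)$ if for every $d$ we have $\|f\|_d\le C_d\,\eps_N$ with $C_d$ independent of $N$ and $i$. Since $N\theta$ is bounded, Lemma~\ref{lem:bounds}(c) shows that
\begin{equation}\label{eq:stable}
f=O(\eps_N)\quad\Longrightarrow\quad\xi_if=O(\eps_N)\ \text{ and }\ \QQ_kf=O(\eps_N).
\end{equation}

For a sequence $\vec a=(a_n)_{n\ge1}$ and a partition $\nu=(\nu_1\ge\dots\ge\nu_s\ge1)$ of size $|\nu|=\nu_1+\dots+\nu_s$, write $a_\nu=a_{\nu_1}\cdots a_{\nu_s}$, with $a_\emptyset=1$. The products $M_\nu$ and $\QQ_\nu$ are defined in the same way, and $y^\nu=y_1^{\nu_1}\cdots y_s^{\nu_s}$. To $\vec\kappa\in\R^\infty$ we attach the formal series
\begin{equation}\label{eq:Psi}
g(y)=\exp\Big(\sum_{n\ge1}\frac{\kappa_n}{n}y^n\Big)=1+\sum_{n\ge1}g_ny^n,\qquad\Psi_N=\prod_{i=1}^Ng(y_i).
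\end{equation}
The map $\vec\kappa\mapsto\vec g=(g_n)_{n\ge1}$ is a bijection of $\R^\infty$. The series $\Psi_N$ is symmetric and $[y^\nu]\Psi_N=g_\nu$, so $\|\Psi_N\|_d$ is bounded in $N$ for each $d$.

The main theorem will be deduced from the following two statements, which are proved in Sections~\ref{sec:eigen} and~\ref{sec:growth}.

\begin{theorem}\label{thm:eigen}
Let $\vec\kappa\in\R^\infty$ and $\vec m=\JJ(\vec\kappa)$. Then $\QQ_\ell\Psi_N=m_\ell\Psi_N+O(\eps_N)$ for every $\ell\ge1$.
\end{theorem}

\begin{theorem}\label{thm:growth}
Let $\vec m=\JJ(\vec\kappa)$, where $|\kappa_n|\le C^n$ for some $C\ge1$ and all $n\ge1$. Then $|m_\ell|^{1/\ell}\le8C(C+\gamma+\ell)$ for every $\ell\ge1$.
\end{theorem}

\subsection{Proof of the main Theorem~\ref{thm:main}}\label{sec:mainproof}

By repeated use of Lemma~\ref{lem:bounds}(c), for each partition $\pi$ there is a constant $C_\pi$ such that
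\begin{equation}\label{eq:functional}
|\ev\QQ_\pi f|\le C_\pi\|f\|_{|\pi|}\qquad\text{for all series }f.
\end{equation}
We first restate both conditions of the theorem in terms of $G_N$.

\begin{lemma}\label{lem:restate}
Let $\{\PP_N\}$ have small tails.
\begin{enumerate}
\item[(a)] For every partition $\pi$, we have $\E_N[M_\pi]=\ev\QQ_\pi G_N$, and the expectation converges absolutely.
\item[(b)] The sequence $\{\PP_N\}$ is HT-appropriate with cumulants $\vec\kappa$ if and only if $[y^\nu]G_N\to g_\nu$ for every partition $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:normal} and Cauchy's estimates, the series \eqref{eq:G} converges absolutely in every seminorm $\|\cdot\|_d$. By \eqref{eq:functional}, we may apply $\ev\QQ_\pi$ to it term by term. Theorem~\ref{thm:jack} gives $\ev\QQ_\pi\Phi_\la=M_\pi(\la)$.

(b) Since $F_N$ is symmetric, Definition~\ref{def:HT} says that for each fixed $r$, the restriction of $F_N$ to $y_{r+1}=\dots=y_N=0$ converges coefficientwise to $\sum_{i\le r}\ln g(y_i)$. For series $f$ in $r$ variables without constant term, each coefficient of $e^f$ is a polynomial in finitely many coefficients of $f$, and conversely. So it is equivalent to say that, for each $r$, the restriction of $G_N$ converges coefficientwise to $\prod_{i\le r}g(y_i)$. By the symmetry of $G_N$, this is the stated condition.
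\end{proof}

\textbf{The equivalence.}
Fix $d\ge1$ and let $N\ge d$. Let $V$ be the finite-dimensional space of real vectors indexed by the partitions of size at most $d$, including the empty one. For a symmetric series $f$, put $c(f)=([y^\nu]f)_{|\nu|\le d}\in V$. The map $c$ is linear and onto, and $c(f)=0$ means that $\|f\|_d=0$. By \eqref{eq:functional}, there is therefore a linear map $A_N\colon V\to V$ such that
\[
A_N\,c(f)=(\ev\QQ_\pi f)_{|\pi|\le d}\qquad\text{for all symmetric series }f.
\]
It depends only on $d$, $N$ and $\theta$.

For $\vec a\in\R^\infty$, put $v(\vec a)=(a_\nu)_{|\nu|\le d}\in V$. The $a_\nu$ are distinct monomials in $a_1,\dots,a_d$, hence linearly independent functions of $\vec a$. So \emph{the vectors $v(\vec a)$ span $V$}.

Take any $\vec\kappa\in\R^\infty$, with its sequences $\vec g$ and $\vec m$. Theorem~\ref{thm:eigen} and \eqref{eq:stable} give $\QQ_\pi\Psi_N=m_\pi\Psi_N+O(\eps_N)$, by induction on the number of parts of $\pi$. Now take constant terms. Since $c(\Psi_N)=v(\vec g)$, we obtain
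\begin{equation}\label{eq:key}
A_N\,v(\vec g)=v(\vec m)+O(\eps_N).
\end{equation}
As $\vec\kappa$ runs over $\R^\infty$, so does $\vec g$. Thus $A_N$ converges on a spanning set, and hence converges to a linear map $A$ with $Av(\vec g)=v(\vec m)$. By Lemma~\ref{lem:bijection}, $\vec m$ also runs over $\R^\infty$, so $A$ is onto. Therefore $A$ is invertible, $A_N$ is invertible for large $N$, and $A_N^{-1}\to A^{-1}$. It follows that
\[
c(G_N)\to v(\vec g)\quad\Longleftrightarrow\quad A_N\,c(G_N)\to v(\vec m).
\]
By Lemma~\ref{lem:restate}, the left side holds for all $d$ exactly when $\{\PP_N\}$ is HT-appropriate with cumulants $\vec\kappa$, and the right side holds for all $d$ exactly when $\{\PP_N\}$ satisfies the LLN with moments $\vec m$.

\smallskip

\textbf{The limiting measure.}
Suppose that the $\PP_N$ are probability measures and satisfy the LLN. Then $\E_N[(M_k-m_k)^2]\to0$, so $M_k\to m_k$ in probability. With $m_0=1$, for any real $u_0,\dots,u_n$ we have
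\[
\sum_{a,b}u_au_b\,m_{a+b}=\lim_{N\to\infty}\E_N\int\Big(\sum_au_ax^a\Big)^2\mu_N(dx)\ge0 .
\]
By Hamburger's theorem \cite[Ch.~3]{Sch17}, this positivity implies that some probability measure $\mu^\gamma$ has the moments $m_1,m_2,\dots$.

If $|\kappa_n|\le C^n$, where we may assume $C\ge1$, then Theorem~\ref{thm:growth} gives $\sum_\ell m_{2\ell}^{-1/(2\ell)}=\infty$. By Carleman's theorem \cite[Ch.~4]{Sch17}, $\mu^\gamma$ is then determined by its moments. Finally, realize all $\mu_N$ on one probability space. Every subsequence has a further subsequence along which all moments of $\mu_N$ converge almost surely. Convergence of moments to those of a determinate measure implies weak convergence \cite[Thm.~30.2]{Bil95}. Hence $\mu_N\to\mu^\gamma$ weakly, in probability.\qed

\subsection{Reduction to one variable: Proof of Theorem~\ref{thm:eigen}}\label{sec:eigen}

Let
\[
K(y)=(1+y)\frac{g'(y)}{g(y)}=\kappa_1+\sum_{j\ge1}(\kappa_j+\kappa_{j+1})y^j .
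\]
For $t\in[0,1]$, define an operator $T_t$ on $\R[[y]]$ by
\begin{equation}\label{eq:T}
(T_th)(y)=(1+y)h'(y)+K(y)h(y)+\gamma\,\frac{h(y)-h(0)}{y}-\gamma t\,h(0).
\end{equation}

\begin{lemma}\label{lem:step}
For every $d$ there is a constant $C_d$ such that, for all $1\le i\le N$ and all $h\in\R[[y]]$,
\[
\big\|\xi_i\big(h(y_i)\Psi_N\big)-(T_{i/N}h)(y_i)\,\Psi_N\big\|_d\le C_d\,\eps_N\|h\|_{d+1}.
\]
\end{lemma}

\begin{proof}
Multiplication by the symmetric series $\Psi_N$ commutes with $s_{ij}$ and $\nabla_{ij}$, and $x_i\partial_i\Psi_N=K(y_i)\Psi_N$. So \eqref{eq:cherednik} gives $\xi_i(h(y_i)\Psi_N)=B\,\Psi_N$, where
\[
B=(1+y_i)h'(y_i)+K(y_i)h(y_i)+\theta\sum_{j\ne i}(1+y_j)\frac{h(y_i)-h(y_j)}{y_i-y_j}-\theta\sum_{j<i}h(y_j).
\]
In both sums, set $y_j=0$ in the $j$-th summand. Each summand has $\|\cdot\|_d$ at most $2(d+2)\|h\|_{d+1}$, by Lemma~\ref{lem:bounds}(c). So by Lemma~\ref{lem:bounds}(b), this changes $B$ by at most $4d(d+2)\,\theta\,\|h\|_{d+1}$ in $\|\cdot\|_d$. The last two terms of $B$ become
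\[
(N-1)\theta\,\frac{h(y_i)-h(0)}{y_i}-(i-1)\theta\,h(0).
\]
The factors $(N-1)\theta$ and $(i-1)\theta$ differ from $\gamma$ and $\gamma i/N$, respectively, by at most $\theta+|N\theta-\gamma|$. Hence $\|B-(T_{i/N}h)(y_i)\|_d$ is at most a constant times $\eps_N\|h\|_{d+1}$. To finish, multiply by $\Psi_N$ and use Lemma~\ref{lem:bounds}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Each coefficient of the series $T_t^\ell1$ is a polynomial in $t$, so $\|T_t^\ell1\|_d$ is bounded for $t\in[0,1]$. Induction on $\ell$, using Lemma~\ref{lem:step} and \eqref{eq:stable}, gives
\begin{equation}\label{eq:power}
\xi_i^\ell\,\Psi_N=(T_{i/N}^\ell1)(y_i)\,\Psi_N+O(\eps_N).
\end{equation}
We average this over $i$. By Lemma~\ref{lem:bounds}(b), and then by comparing the Riemann sum of a polynomial with its integral,
\[
\frac1N\sum_{i=1}^N(T_{i/N}^\ell1)(y_i)=\frac1N\sum_{i=1}^N(T_{i/N}^\ell1)(0)+O(\eps_N)=\int_0^1(T_t^\ell1)(0)\,dt+O(\eps_N).
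\]
By Lemma~\ref{lem:bounds}(a), the error remains $O(\eps_N)$ after multiplication by $\Psi_N$. So it only remains to see that the integral is $m_\ell$. By \eqref{eq:T},
\begin{align*}
T_t\,1&=(\kappa_1-\gamma t)+\sum_{j\ge1}(\kappa_j+\kappa_{j+1})y^j,\\
T_t\,y^n&=(n+\gamma)y^{n-1}+(\kappa_1+n)y^n+\sum_{j\ge1}(\kappa_j+\kappa_{j+1})y^{n+j},\qquad n\ge1.
\end{align*}
These matrix entries are exactly the weights of the steps in \eqref{eq:integral}. Matrix multiplication gives $(T_t^\ell1)(0)=\sum_{\Gamma\in\Luk(\ell)}\wt_t(\Gamma)$, whose integral over $[0,1]$ is $m_\ell$.
\end{proof}

\subsection{Growth of the moments: Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

Let $\Gamma\in\Luk(\ell)$ and $t\in[0,1]$. All heights of $\Gamma$ are at most $\ell$, so a horizontal or down step has weight at most $C+\gamma+\ell$ in absolute value. A step that rises by $j$ has weight at most $2C^{j+1}$ in absolute value. The total rise equals the number of down steps, so $\sum_j(j+1)U_j\le\ell$. Therefore $|\wt_t(\Gamma)|\le(2C)^\ell(C+\gamma+\ell)^\ell$.

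A path is determined by the $\ell$ nonnegative integers $n_k-n_{k-1}+1$, whose sum is $\ell$. Hence $|\Luk(\ell)|\le\binom{2\ell-1}{\ell}\le4^\ell$, and $|m_\ell|\le(8C)^\ell(C+\gamma+\ell)^\ell$.\qed

\section{Comparison with the original proof and related results}

In \cite{CD25a}, whose revised version we follow for numbering, the proof of the equivalence has three main parts.

The first part factorizes mixed moments. Products of Cherednik operators are expanded into words, which are sorted into generic and singular ones (Lemma~4.7 there). Here the factorization comes from iterating Theorem~\ref{thm:eigen}. This is possible because that theorem controls the whole series $\QQ_\ell\Psi_N$ and not just its constant term.

The second part prepares the converse implication. The top-degree linear terms are computed with the help of \cite[Prop.~5.5]{BCG22} (Lemma~4.8 there), and the converse is then proved by induction on the degree. Here no entry of $A_N$ is ever computed, since \eqref{eq:key} already shows that its limit is onto.

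The third part treats the dependence on $i$. The Hecke relations give a recursion from $\xi_{i-1}$ to $\xi_i$, whose errors must be controlled through up to $N$ iterations (Lemma~4.9 and Claim~4.10 there), and a decomposition of paths then leads to \eqref{eq:transform}. Here this is replaced by the last term of \eqref{eq:T}. To see the link, let $X_t(z)=\sum_{\ell\ge0}(T_t^\ell1)(0)z^\ell$. Since $T_t-T_0$ is the rank-one operator $h\mapsto-\gamma t\,h(0)$, we have
\[
X_t(z)=\frac{X_0(z)}{1+\gamma t\,zX_0(z)},
\]
which is the limiting form of the solution of that recursion.

\begin{remark}
The proof also transfers rates of convergence. Let $\eps_N\le\delta_N\to0$. By \eqref{eq:key}, both $A_N-A$ and $A_N^{-1}-A^{-1}$ are $O(\eps_N)$, and the proof of Lemma~\ref{lem:restate}(b) uses only polynomial maps. So all limits in Definition~\ref{def:HT} hold with error $O(\delta_N)$ if and only if all limits in Definition~\ref{def:LLN} do.
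\end{remark}

\begin{remark}
If $\JJ$ is defined through \eqref{eq:integral}, then the proof applies without change when $\gamma=0$. It does use the boundedness of $N\theta$. Thus it does not cover the separate result at fixed temperature in \cite[Sec.~6]{CD25a}, which is not part of the main theorem.
\end{remark}

\begin{remark}
For the Dunkl operators $\partial_i+\theta\sum_{j\ne i}\nabla_{ij}$ acting on series at the origin, the same argument works with $T_t$ replaced by $h\mapsto h'+(g'/g)h+\gamma(h-h(0))/y$. Combined with the counterpart of Lemma~\ref{lem:restate}(a) for Bessel generating functions, it gives the continuous LLN criterion of \cite{BCG22}.
\end{remark}

\end{document}
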